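# Minimum dissipation of thermodynamic logic gates and the placement of their heat

Claude

*Autonomous unpublished manuscript*

**Abstract.** A thermodynamic computer can perform logic without external control, so its heat can be counted with the controller included. Devices trained by genetic algorithm were recently found to emit $77\,k_BT$ for erasure and $1270\,k_BT$ for XOR, and to emit much more when trained to keep their register cool. Here we keep the register, dynamics and run time of those devices, allow general couplings, and design the controller analytically. One hidden unit performs either gate with error below $10^{-3}$ and total heat below $11.7\,k_BT$. For every Boolean gate we determine the least possible dissipation at small error $\varepsilon$: in reduced units, a bit that must cross a distance $x$ in time $t_f$ costs $(\sqrt{\ln(1/\varepsilon)}+x/\sqrt{t_f})^2$ to leading order. A second hidden unit lets the register absorb any prescribed amount of heat, with arbitrarily small change in fidelity and total dissipation.

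## I. Introduction

An externally driven memory can be erased at a cost that approaches Landauer's $k_BT\ln2$ [1]. The excess cost at finite speed is set by optimal transport, and remains finite as the error vanishes [2–4]. These figures omit the apparatus that does the driving. Whitelam [5] included it by simulating a register and a controller that relax together in a fixed potential. With ten bilinearly coupled controller units, a genetic algorithm found erasure and XOR gates that emit $77$ and $1270\,k_BT$. Training instead for low register heat raised these totals to $2387$ and $3366\,k_BT$. That work leaves open how small the total can be, and whether moving heat must increase it.

Here we answer both questions for overdamped devices with general smooth potentials. We construct gates whose heat is lower than that of Ref. [5] by factors exceeding 6 (erasure) and 100 (XOR). We prove a lower bound that no controller can evade, and show that it is attained to leading order at small error. We then prove that there is no tradeoff between the total heat and its location. Our couplings are not bilinear, and our constructions rely on this freedom. All results are analytic.

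Two lower bounds on dissipation are close to ours. The Wasserstein speed limit [2,6] gives a term $x^2/t_f$, and has been used to assess trained thermodynamic computers [7]. The relaxation bound of Shiraishi and Saito [8], applied to each input, gives a term $\ln(1/\varepsilon)$. We show that the square roots of these terms add, so that the true cost can be four times the larger of them. Riechers *et al.* [9] found a cost $\ln(1/\varepsilon)$ under time-symmetric driving, but only for transitions that are not self-inverse. Our bound also covers NOT and controlled-NOT. Other recent bounds on accuracy and relaxation appear in Refs. [10–12].

Our constructions borrow two ideas. Giving each input its own channel in configuration space goes back to Bennett's Brownian computer [13]; see also Ref. [14] on the role of hidden states. Pumping heat between baths by pulling on an asymmetric coupling is the principle of the Brownian refrigerator [15,16].

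Section II defines the model and its costs. Section III shows how to program a controller. Section IV contains the main results, and Section V discusses their scope.

## II. Model of an autonomous logic device

We set $k_BT$ and the mobility to 1. The state $z=(\mathbf x,\mathbf y)$ comprises $N_v$ visible units, which form the register, and $N_h$ hidden units. It obeys

$$dz=-\nabla V(z)\,dt+\sqrt2\,dB_t,\qquad 0\le t\le t_f, \tag{1}$$

where $B_t$ is standard Brownian motion. The potential $V$ is smooth and time independent, grows at least quadratically, and has polynomially bounded derivatives. The potentials of Ref. [5] are of this kind.

As in Ref. [5], the register starts in equilibrium in

$$U(\mathbf x)=\sum_i u(x_i),\qquad u(x)=x^4-7x^2,$$

whose minima lie at $\pm x_0$ with $x_0^2=3.5$. The hidden units start independently of the register. We require the initial density to satisfy $\int\rho_0^2e^{V}<\infty$.

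The input $a$ is the list of initial signs of the $x_i$, and the output is the sign of $x_1(t_f)$. An input is *flipping* if the gate requires $x_1$ to change sign. Let $p>0$ be the fraction of flipping inputs; for erasure and XOR, $p=1/2$. The error $\varepsilon$ is the mean over inputs of the error probabilities $\varepsilon_a$.

The total heat is $Q=V(z(t_f))-V(z(0))$, which is negative when heat is emitted. Let $\rho^a_t$ be the density given input $a$, and let $F[\rho]=\int\rho\,(V+\ln\rho)$. We define

$$\Sigma_a=F[\rho^a_0]-F[\rho^a_{t_f}],\qquad \Sigma=2^{-N_v}\sum_a\Sigma_a. \tag{2}$$

The *dissipation* $\Sigma$ is the free energy consumed by register and controller together. It equals $-\langle Q\rangle$ plus the mean gain in entropy given the input. A device therefore cannot lower $\Sigma$ by using its hidden units as an entropy sink.

The heat that the register takes from its bath is [17]

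$$Q_{\rm r}=\sum_{i=1}^{N_v}\int\partial_iV\circ dx_i,\qquad \langle Q_{\rm r}\rangle=\sum_{i=1}^{N_v}\int_0^{t_f}\langle\partial_i^2V-(\partial_iV)^2\rangle\,dt. \tag{3}$$

Reference [5] starts its hidden units at a point. It also measures register heat by $Q_{\rm v}$, the change in the register's energy including its couplings, which is $Q_{\rm r}$ plus the work done by the hidden units. The Appendix shows that under those conventions $\langle Q\rangle$ and $\langle Q_{\rm v}\rangle$ can be made arbitrarily large and positive, even with bilinear couplings, by adding hidden units. For this reason we start the controller thermally and use Eqs. (2) and (3).

We will need the following continuity property.

**Lemma 1.** *Fix $\rho_0$ and replace $V$ by $V+\Gamma$. As $\sup|\Gamma|\to0$, the error, $\langle Q\rangle$, $\Sigma$, and the means of fixed polynomially bounded observables converge to their original values, however large $\nabla\Gamma$ may be.*

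*Proof.* The ratio $\rho_te^{V+\Gamma}$ evolves under the generator $\mathcal L$ of the dynamics. The resolvent $h=(1-\mathcal L)^{-1}k$ is determined by

$$\int(h\zeta+\nabla h\cdot\nabla\zeta-k\zeta)\,e^{-V-\Gamma}=0\quad\text{for all }\zeta\in H^1(e^{-V}).$$

No derivative of $\Gamma$ appears. The resolvents therefore converge by the Lax–Milgram lemma, and the semigroups converge in $L^2(e^{-V})$ by the Trotter–Kato theorem. Each listed quantity is continuous under this convergence. ∎

## III. Programming the device to implement logic gates

The difficulty with XOR is that $x_1$ must move left for one input and right for another, in the same static potential. We give these motions separate channels, stacked along one hidden coordinate. A shear of that coordinate places each input in its own channel from the outset.

Partition the register space into boxes $C_0,\dots,C_{n-1}$, possibly unbounded, each belonging to one input. For each box choose a potential $G_k(\mathbf x)$ such that $G_k-U$ is bounded and Lipschitz, and $G_k\le U$ on $C_k$. In the *ideal process* the register starts thermally and moves in $G_k$ if $\mathbf x(0)\in C_k$. Put $Z_k=\int_{C_k}e^{-U}$ and $Y_k=\int e^{-G_k}$.

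**Lemma 2.** *For each $\eta>0$ there is a device with one hidden unit whose error is within $\eta$ of that of the ideal process, and for which*

$$-\langle Q\rangle\le\langle U(\mathbf x(0))-G_k(\mathbf x(t_f))\rangle_{\rm ideal}+\eta,\qquad \Sigma\le\langle\ln(Y_k/Z_k)\rangle+\eta. \tag{4}$$

*Proof.* By Lemma 1 we may smooth each $G_k-U$ and lower it by a small constant. We can then choose smooth functions $\lambda_k(\mathbf x)\le1$, bounded away from zero and with bounded derivatives, that equal $e^{G_k-U}$ on $C_k$.

Let $b$ be a smooth probability density that is positive exactly on $(0,1)$ and has $\int_0^1|\ln b|<\infty$. For instance, $b$ may vanish like $e^{-1/\sqrt r}$ at distance $r$ from each end. Let $s(\mathbf x)$ be the function equal to $k$ on $C_k$, smoothed within layers of width $\theta$ around the box boundaries. Define

$$e^{-V}=\psi(\mathbf x,\xi)+e^{-K-U(\mathbf x)-\xi^2},\qquad \xi=y/\delta+s(\mathbf x). \tag{5}$$

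In channel $k$, meaning $k<\xi<k+1$, we set

$$\psi=e^{-G_k(\mathbf x)}\big[\lambda_k\,b(\xi-k)+(1-\lambda_k)\,b(k+1-\xi)\big], \tag{6}$$

and outside the channels $\psi=0$. The hidden unit starts with density $b(y/\delta)/\delta$. Since $V-U-\xi^2$ and its derivatives are bounded, this is a device in the sense of Section II. We choose $\theta$ small, then $\delta$ small, then $K$ large. Densities below refer to $d\mathbf x\,d\xi$; the constant Jacobian cancels from Eq. (2).

*Initial state.* Outside the layers, a point with $\mathbf x\in C_k$ starts in channel $k$, and there $V\le U-\ln b(y/\delta)$. Inside the layers, $V\le U-\ln b(\xi\bmod1)+\text{const}$. Because $\ln b$ is integrable and $V$ is bounded below, trajectories starting in the layers add at most $O(\theta)$ to the error and the emitted heat, uniformly in $\delta$ and $K$. Writing $S$ for entropy, and $Z_a$ for the sum of the $Z_k$ belonging to input $a$, we have

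$$\langle V(z(0))\rangle\le\langle U\rangle+S[b]+O(\theta),\qquad F[\rho_0^a]\le-\ln Z_a+O(\theta). \tag{7}$$

*Dynamics at $K=\infty$.* Consider trajectories starting outside the layers. Their initial density is at most a constant times $\psi$. They never reach a channel wall: the walls have zero capacity, because $b$ vanishes faster than quadratically. The Dirichlet form of the dynamics is

$$\mathcal E_\delta(h)=\int\big(|\nabla_{\mathbf x}h+\nabla s\,\partial_\xi h|^2+\delta^{-2}|\partial_\xi h|^2\big)\,\psi,$$

which increases as $\delta\downarrow0$.

We apply the monotone convergence theorem for forms [18]. For an increasing family of closed nonnegative forms and $t>0$, it states that the semigroups converge strongly to the semigroup of the limit form, composed with the projection onto the closure of that form's domain. Here the limit is finite only if $h=h_k(\mathbf x)$ within each channel, and it then equals $\sum_k\int|\nabla h_k|^2e^{-G_k}$. This is the form of the ideal process.

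In the limit, therefore, $\mathbf x(t_f)$ has the ideal law, and the conditional law of $\xi$ is the bracket in Eq. (6). Mean energies converge because $\ln\psi\in L^2(\psi)$. By concavity the bracket has entropy at least $S[b]$, so the conditional mean of $V$ is at least $G_k+S[b]$. With Eq. (7) this gives the heat bound.

*Finite $K$.* As $K\to\infty$ the force converges uniformly on compact subsets of the channels, so trajectories converge in probability. The error converges, and Fatou's lemma preserves the lower bound on the final energy.

*Dissipation.* Attach the regions $\xi<0$ and $\xi>n$ to the outermost channels. The log-sum inequality gives $F[\rho^a_{t_f}]\ge\sum_kP_k\ln(P_k/Y_k')$, where $P_k$ is the final probability of channel $k$ and $Y_k'$ is the integral of $e^{-V}$ over it. In our limits $Y_k'\to Y_k$, while $P_k\to Z_k/Z_a$ for the boxes of input $a$ and $P_k\to0$ for the others. With Eq. (7) this gives the bound on $\Sigma$. ∎

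The controller starts in equilibrium in its own potential $-\ln b(y/\delta)$, and holds no information about the input. Its initial interaction with the register can also be made negligible, as it is in Ref. [5]. In the limits above, the mean modulus of the interaction energy is at most $\int b(\xi)\ln[1+C\,b(1-\xi)/b(\xi)]\,d\xi$, where $C=\max_k\sup e^{U-G_k}$. This vanishes as the mass of $b$ concentrates in $(0,1/2)$.

We build each $G_k$ as a sum of one-dimensional potentials of two kinds.

**Holding a bit.** Keep $u$ on the bit's initial half-line, and add a tall, steep step beyond it. By the maximum principle, the density never exceeds the new Boltzmann weight divided by the partition function of the half-line. As the step grows, the distribution thus stays arbitrarily close to its initial form. Holding contributes arbitrarily little to the error and to Eq. (4). We hold every bit that need not flip.

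**Flipping a bit.** By symmetry, suppose that $x=x_1$ starts positive. Use a potential $g$ with $g'\ge\gamma>0$ on $[-c,\infty)$, where $c>0$. With $\Phi$ the normal distribution function,

$$\Pr[x(t_f)>0\mid x(0)]\le\Phi\!\left(\frac{x(0)-\gamma t_f}{\sqrt{2t_f}}\right)+e^{-\gamma c}. \tag{8}$$

To see this, note that a path staying above $-c$ has $x(t_f)\le x(0)-\gamma t_f+\sqrt2B_{t_f}$. Any other failing path has a last visit to $-c$, at some time $t$, and then $\sqrt2(B_{t_f}-B_t)-\gamma(t_f-t)>c$. A Brownian motion with this variance and drift ever exceeds $c$ with probability $e^{-\gamma c}$.

## IV. Results

### A. Erasure and XOR

**Theorem 1.** *At $t_f=1$, every gate can be performed with one hidden unit so that $\varepsilon<2\times10^{-3}p$, $-\langle Q\rangle<23.3\,p$, and $\Sigma<23.3\,p$.*

| Gate | Design | $N_h$ | Error | $-\langle Q\rangle/k_BT$ |
|---|---|---|---|---|
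| erasure | Ref. [5], bilinear | 10 | $1.7\times10^{-3}$ | $77$ |
| erasure | Eq. (5) | 1 | $<10^{-3}$ | $<11.7$ |
| XOR | Ref. [5], bilinear | 10 | $1.4\times10^{-3}$ | $1270$ |
| XOR | Eq. (5) | 1 | $<10^{-3}$ | $<11.7$ |

*Table I. The lowest-heat simulated gates of Ref. [5], and the bounds of Theorem 1. The register, mobility and run time are the same.*

*Proof.* We first record two facts about the initial well. Put $\omega=x^2-3.5$, so that $u=\omega^2-12.25$. Convexity of $(\omega+3.5)^{-1/2}$ gives

$$Z_+\equiv\int_0^\infty e^{-\omega^2}dx\ge\frac1{2x_0}\int_{-3.5}^{3.5}e^{-\omega^2}d\omega>0.473.$$

Splitting the range at $x=1$ gives $\int_0^\infty\omega^2e^{-\omega^2}dx\le6.25\,e^{-6.25}+\sqrt\pi/4<0.456$. Hence

$$\langle\omega^2\rangle<1. \tag{9}$$

Also, $\omega^2-14(x-x_0)^2=(x-x_0)^3(x+3x_0)$ increases on $x>0$. So $x(0)$ is stochastically smaller than a Gaussian of mean $x_0$ and variance $1/28$ conditioned to be positive. The conditioning changes probabilities by less than $10^{-20}$.

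Let $c_-\approx-1.601$ and $c_+\approx2.057$ be the smallest and largest roots of $u'=6$. They are the two local maxima of $6x-u(x)$, with values $1.766$ and $24.057$. Call the difference $\Delta$, so that $\Delta<22.3$. Take

$$g(x)=\begin{cases}u(x),&x\ge c_+,\\ u(c_+)-6(c_+-x),&c_-\le x\le c_+,\\ u(x)-\Delta,&x\le c_-.\end{cases}$$

This potential joins the two original wells by a ramp. It is continuous, and $g\le u$ because $c_+$ is the global maximum of $6x-u$.

We have $g'\ge6$ on $[-1.6,\infty)$. Averaging Eq. (8) over the Gaussian gives

$$\varepsilon_a\le\Phi\!\left(\frac{x_0-6}{\sqrt{2+1/28}}\right)+e^{-9.6}+10^{-20}<1.98\times10^{-3},$$

since $\Phi(-2.894)<1.91\times10^{-3}$ and $e^{-9.6}<6.8\times10^{-5}$.

The heat per flipping input is at most $\langle u\rangle-\min g=\Delta+\langle\omega^2\rangle<23.3$. Integrating $e^{-g}$ over its three pieces gives

$$\ln(Y/Z)\le\Delta+\ln\!\big[1+e^{-\Delta}+1/(6Z_+)\big]<22.7.$$

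Lemma 2, with one box per input, completes the proof. ∎

### B. A lower bound for every controller

A reliable device must suppress two kinds of failure: running too slowly, and finishing but then running backward. We bound the likelihood of each by replaying the actual evolution at altered speed. The backward replay is the idea of Ref. [8], and the slow replay is familiar from thermodynamic uncertainty relations [19]. To combine them without loss at leading order, we first sort trajectories by arrival time.

**Theorem 2.** *Consider any device, a flipping input $a$, and an integer $M\ge1$. Put $L_a=\ln(1/\varepsilon_a)$. Let $E$ be the event, of probability at least $1-\varepsilon_a$, that $x_1$ has the correct sign at one or more of the times $t_j=jt_f/M$. Then*

$$\Big\langle\Big(\sqrt{L_a}+\frac{|x_1(0)|}{\sqrt{t_f}}\Big)^2\,1_E\Big\rangle_a^{1/2}\le\Big(1+\frac1{\sqrt M}\Big)\sqrt{\Sigma_a}+4\sqrt{M\ln(M+1)}. \tag{10}$$

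*Proof.* Take $x_1(0)>0$ and write $\rho=\rho^a$. For a density $\mu$, let $\mathbf v[\mu]=-\nabla(V+\ln\mu)$, and let $\|\cdot\|_\mu$ be the $L^2(\mu)$ norm. The density $\rho_t$ is transported by $\mathbf v=\mathbf v[\rho_t]$, and $\Sigma_a=\int_0^{t_f}\|\mathbf v\|_{\rho_t}^2dt$.

Suppose that another density $\mu_t$ is transported by a velocity field $\mathbf c$. With $D$ the relative entropy, integration by parts gives

$$\frac{d}{dt}D(\mu\|\rho)=\int\mu\Big(\mathbf c-\mathbf v[\mu]-\nabla\ln\frac\mu\rho\Big)\cdot\nabla\ln\frac\mu\rho\;\le\;\frac14\|\mathbf c-\mathbf v[\mu]\|_\mu^2. \tag{11}$$

*Conditioning.* Let $E_j$ be the event that $t_j$ is the first grid time with $x_1\le0$. Put $I=-\ln\Pr(E_j)$. By the Markov property, the density conditioned on $E_j$ is

$$\nu_t=e^{I}\rho_t\,\alpha_t\,\beta_t.$$

Here $\alpha_t(z)$ and $\beta_t(z)$ are the probabilities, given $z(t)=z$, that the conditions defining $E_j$ hold before and after $t$, respectively.

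Between grid times, $\rho\alpha$ solves the forward equation and $\beta$ solves the backward equation. Put $\mathbf e_+=\nabla\ln\beta$ and $\mathbf e_-=\nabla\ln\alpha$. It follows that $\nu$ is transported by $\mathbf w$, where

$$\mathbf w=\mathbf v+\mathbf e_+-\mathbf e_-,\qquad \mathbf v[\nu]=\mathbf v-\mathbf e_+-\mathbf e_-.$$

From now on, norms refer to $\nu_t$. The same equations give $\frac d{dt}\langle\ln\beta\rangle_\nu=\|\mathbf e_+\|^2$ and $\frac d{dt}\langle\ln\alpha\rangle_\nu=-\|\mathbf e_-\|^2$. Neither mean jumps at a grid time, because the indicator imposed there equals 1 on the support of $\nu$. Since $\alpha$ starts at 1 and $\beta$ ends at 1,

$$D(\nu_0\|\rho_0)+\int_0^{t_f}\|\mathbf e_+\|^2dt=I=D(\nu_{t_f}\|\rho_{t_f})+\int_0^{t_f}\|\mathbf e_-\|^2dt. \tag{12}$$

Write $\tau=t_{j-1}=\kappa t_f$, and define

$$S_1=\int_0^\tau\|\mathbf v\|^2dt,\qquad S_2=\int_\tau^{t_f}\|\mathbf v\|^2dt.$$

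The density $\nu_\tau$ lies entirely in the error region $x_1>0$, so $D(\nu_\tau\|\rho_{t_f})\ge L_a$. We apply Eq. (11) to two replays of $\nu$ that start at $\nu_0$ and reach $\nu_\tau$ at time $t_f$. At replay speed $r$,

$$\mathbf c-\mathbf v[\nu]=r\mathbf w-\mathbf v[\nu]=(r-1)\mathbf v+(r+1)\mathbf e_++(1-r)\mathbf e_-.$$

*Slow replay.* For $j\ge2$, take $r=\kappa\ge1/M$. Equations (11) and (12) and the triangle inequality give

$$\sqrt{L_a}\le\frac{1-\kappa}{2\sqrt\kappa}\sqrt{S_1}+(1+\kappa^{-1/2})\sqrt I. \tag{13}$$

*Backward replay.* Take $r=1$ until time $(t_f+\tau)/2$, and $r=-1$ afterward. The initial relative entropy and the forward leg together contribute at most $I$. The backward leg contributes at most $\int_\tau^{t_f}\|\mathbf v-\mathbf e_-\|^2dt$. Thus

$$\sqrt{L_a}\le\sqrt{S_2}+2\sqrt I. \tag{14}$$

Let $\Lambda=\max(0,\sqrt{L_a}-2\sqrt{MI})$. Then $\Lambda^2\le S_2$ and $2\sqrt\kappa\,\Lambda\le(1-\kappa)\sqrt{S_1}$, the latter trivially when $j=1$. Therefore

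$$(\Lambda+\sqrt{\kappa S_1})^2\le S_2+(1-\kappa)S_1+\kappa S_1=S_1+S_2. \tag{15}$$

*Distance.* Put $d_j^2=\langle x_1^2\rangle_{\nu_0}$. The density $\nu_{t_j}$ lies in $x_1\le0$, so its $L^2$-Wasserstein distance from $\nu_0$ is at least $d_j$. That distance is at most $\int_0^{t_j}\|\mathbf w\|\,dt$ [20]. The Cauchy–Schwarz inequality gives

$$d_j/\sqrt{t_f}\le\sqrt{\kappa S_1}+\sqrt{S_2/M}+2\sqrt I.$$

Combining this with Eq. (15),

$$\sqrt{L_a}+d_j/\sqrt{t_f}\le(1+M^{-1/2})\sqrt{S_1+S_2}+4\sqrt{MI}.$$

The square of the left side is at least the mean of $(\sqrt{L_a}+x_1(0)/\sqrt{t_f})^2$ given $E_j$. Now take the $\ell^2$ norm over $j$ with weights $\Pr(E_j)$. The weighted sum of $S_1+S_2$ is at most $\Sigma_a$, because $\sum_j\Pr(E_j)\nu_t\le\rho_t$. The weighted sum of $I$ is at most $\ln(M+1)$. This proves Eq. (10). ∎

At moderate error a simpler version is more useful.

**Corollary.** *At $t_f=1$, every erasure or XOR device with $\varepsilon\le10^{-3}$ has $\Sigma>3.4$.*

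*Proof.* Omit the conditioning, so that $\nu=\rho^a$ and $I=0$. Choose $\tau$ with $\Pr[x_1(\tau)>0]=3/4$. Coarse-graining by the sign of $x_1$ gives

$$D(\rho_\tau\|\rho_{t_f})\ge k(\varepsilon_a)\equiv\tfrac34\ln(1/\varepsilon_a)-0.563.$$

Equations (13)–(15) therefore hold with $k$ in place of $L_a$.

Any transport from $\rho_0$ to $\rho_\tau$ moves a quarter of the mass across zero. By Eq. (9) and the Cauchy–Schwarz inequality, its mean squared displacement is at least $3.5/4-\sqrt{\langle\omega^2\rangle/4}>3/8$. Hence $\kappa S_1>3/8$, and

$$\Sigma_a\ge\big(\sqrt{k(\varepsilon_a)}+\sqrt{3/8}\big)^2.$$

The errors of the flipping inputs average at most $2\times10^{-3}$, and each is at most $4\times10^{-3}$. The right side is convex and decreasing on that range. Jensen's inequality gives $\Sigma\ge\frac12(2.02+0.61)^2>3.4$. ∎

The dissipation of the gates in Table I is thus within a factor of 3.5 of that of the best possible device, with any number of hidden units.

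### C. The least possible dissipation

Let $\Sigma^*(\varepsilon,t_f)$ be the infimum of $\Sigma$ over all devices that perform a given gate with error at most $\varepsilon$.

**Theorem 3.** *For every gate, as $\varepsilon\to0$ and uniformly in $t_f>0$,*

$$\Sigma^*(\varepsilon,t_f)=(1+o(1))\;p\,\Big\langle\Big(\sqrt{\ln(1/\varepsilon)}+\frac{|x|}{\sqrt{t_f}}\Big)^2\Big\rangle, \tag{16}$$

*where $x$ is thermally distributed in $u$. Devices with one hidden unit attain this value, and their emitted heat is no larger to leading order.*

*Proof.* Put $L=\ln(1/\varepsilon)$, and call the average in Eq. (16) $\mathcal C$. Note that $\mathcal C\ge L+\langle x^2\rangle/t_f$.

For the lower bound, $\varepsilon_a\le2^{N_v}\varepsilon$ gives $L_a\ge L-N_v\ln2$. The complement of $E$ contributes at most $2L\varepsilon_a+2\sqrt{\langle x^4\rangle\varepsilon_a}/t_f=o(\mathcal C)$ to $\mathcal C$. Theorem 2 with $M=\lceil\sqrt L\rceil$ then gives $\Sigma_a\ge(1-o(1))\,\mathcal C$ for each flipping input.

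For the upper bound, put $L'=\ln(4/\varepsilon)$. For each flipping input, divide the range of $|x_1|$ into finitely many intervals $(r-d,r]$ of width $d$, and a tail of probability at most $e^{-L'}$. Hold the bit in the tail, and count it as an error. For the interval ending at $r$, choose

$$\gamma=1+r/t_f+2\sqrt{L'/t_f},\qquad c=L'/\gamma.$$

Set $g'=\gamma$ on $[-c,r]$, $g'=\max(\gamma,u')$ to the right, and $g'=\min(-1,u')$ to the left. Let $g(r)$ be the minimum of $u$ on $[r-d,r]$. Then $g-u$ is bounded and Lipschitz, and $g\le u$ on the interval.

Equation (8) bounds the failure probability by $2e^{-L'}$. The ideal error, including the tail, is thus at most $3\varepsilon/4$. The depth of the ramp is

$$\gamma(r+c)=r+\big(\sqrt{L'}+r/\sqrt{t_f}\big)^2.$$

We also have $Y\le2e^{-g(-c)}$ and $Z\ge d\,e^{-\max u}$, with the maximum taken over the interval. So $\ln(Y/Z)$ exceeds the depth by at most $\ln(2/d)+\max u-\min u$, and the ideal heat exceeds it by at most $\max u-\min u$. These excesses have finite means that do not depend on $\varepsilon$ or $t_f$.

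By Lemma 2, both $\Sigma$ and $-\langle Q\rangle$ are at most

$$p\,\big\langle(\sqrt{L'}+(|x|+d)/\sqrt{t_f})^2\big\rangle+O_d(1)=(1+O(d)+o(1))\,p\,\mathcal C.$$

Let $\varepsilon\to0$ and then $d\to0$. ∎

The gate enters Eq. (16) only through $p$. XOR is not linearly separable, and the evolved XOR of Ref. [5] emits 16 times more heat than the evolved erasure. Their minimum costs are nevertheless the same to leading order.

### D. Moving heat out of the register

**Theorem 4.** *Given any device, any real $Q_0$ and any $\eta>0$, one can add a single hidden unit so that $\langle Q_{\rm r}\rangle=Q_0$, while $\varepsilon$, $\langle Q\rangle$ and $\Sigma$ each change by less than $\eta$.*

*Proof.* Add a unit $y$, initially standard normal, with potential $(y-y_*)^2/2$. Call the combined potential $V_0$. This changes $\langle Q\rangle$ and $\Sigma$ by at most $y_*^2/2$, and we take $y_*$ small. Then add the coupling $\Gamma=Aq(X,Y)$, where $X=x_1/\ell$, $Y=y/\ell$, and

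$$q=\cos Y+\cos(X+Y)+\sin(X+2Y). \tag{17}$$

By Lemma 1, a small amplitude $A$ has a small effect on $\varepsilon$, $\langle Q\rangle$ and $\Sigma$, uniformly in $\ell$. Moments are bounded uniformly in $\ell$, because the semigroup is an $L^2$ contraction.

*Heat at small $\ell$.* Let $\mathcal L_0=\nabla^2-\nabla\Gamma\cdot\nabla$ act on the $(X,Y)$ torus. An overbar denotes the torus average with weight $e^{-\Gamma}$, and subscripts $X,Y$ denote derivatives. The function $\Gamma_{XX}-\Gamma_X^2$ has zero average, so there is a smooth periodic $\chi$ with

$$\mathcal L_0\chi=\Gamma_{XX}-\Gamma_X^2.$$

The integrand in Eq. (3) is $\ell^{-2}\mathcal L_0\chi-2\ell^{-1}\Gamma_X\,\partial_1V_0$, plus terms of bounded mean. Put $\mathbf f=(\partial_1V_0,\partial_yV_0)$. The full generator maps $\chi$ to $\ell^{-2}\mathcal L_0\chi-\ell^{-1}\mathbf f\cdot\nabla\chi$. Since $\chi$ is bounded, Itô's formula gives

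$$\ell\langle Q_{\rm r}\rangle=\int_0^{t_f}\langle\mathbf f\cdot\mathbf n\rangle\,dt+O(\ell),\qquad \mathbf n=\nabla\chi-(2\Gamma_X,0).$$

The average of $\mathbf n$ is $\mathbf m=\overline{\nabla\chi}$, because $\overline{\Gamma_X}=0$. Solve $\mathcal L_0\boldsymbol\Psi=\mathbf n-\mathbf m$, and apply Itô's formula to $\ell^2\,\mathbf f\cdot\boldsymbol\Psi$. This standard corrector step [21] replaces $\mathbf n$ by its average:

$$\ell\langle Q_{\rm r}\rangle=\mathbf m\cdot\int_0^{t_f}\langle\mathbf f\rangle\,dt+O(\ell). \tag{18}$$

*The pump coefficient.* Expand $\chi=A\chi_1+A^2\chi_2+\cdots$. Abbreviate $\sigma_1=\sin Y$, $\sigma_2=\sin(X+Y)$ and $\sigma_3=\cos(X+2Y)$. The first two orders give

$$\chi_1=\tfrac12\cos(X+Y)+\tfrac15\sin(X+2Y),$$

$$\nabla^2\chi_2=\nabla q\cdot\nabla\chi_1-q_X^2=\tfrac12\sigma_1\sigma_2-\tfrac25\sigma_1\sigma_3-\tfrac1{10}\sigma_2\sigma_3.$$

Let square brackets denote the unweighted torus average. Gradients average to zero and $[q\nabla\chi_1]=0$, so $\mathbf m=A^3\mathbf m_3+O(A^4)$. The second component of $\mathbf m_3$ is

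$$[q_Y\chi_2]+\tfrac12[q^2\,\partial_Y\chi_1].$$

Now $q_Y=\nabla^2(\sigma_1+\frac12\sigma_2-\frac25\sigma_3)$, and the only nonzero cubic average of the $\sigma_i$ is $[\sigma_1\sigma_2\sigma_3]=-\frac14$. The first term is therefore $-\frac14(-\frac1{10}-\frac15-\frac15)=\frac18$. Using $\partial_Y\chi_1=-\frac12\sigma_2+\frac25\sigma_3$, the second is $-\frac18+\frac1{10}$. Their sum is $\frac1{10}\neq0$.

*Choice of parameters.* At $A=0$, the first component of $\int\langle\mathbf f\rangle dt$ is independent of $y_*$, and the second is $-y_*(1-e^{-t_f})$. So $\mathbf m_3\cdot\int\langle\mathbf f\rangle dt$ vanishes for exactly one $y_*$, which we avoid.

Fix a small $A>0$. By Lemma 1, the leading term of Eq. (18) has a fixed sign and is bounded away from zero, uniformly in $\ell$. Replacing $q(X,Y)$ by $q(-X,-Y)$ reverses $\mathbf m$. We can therefore send $\langle Q_{\rm r}\rangle$ to $+\infty$ or to $-\infty$ by taking $\ell\to0$.

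Choose $\ell$ so that $Q_0$ lies between the original register heat and the new one. Reducing $A$ continuously to zero at fixed $\ell$ then passes through $\langle Q_{\rm r}\rangle=Q_0$. ∎

Theorems 1 and 4 give erasure and XOR gates with two hidden units, error below $10^{-3}$ and total emitted heat below $11.7\,k_BT$, whose registers absorb as much heat as we choose. The mean heat of the controller can instead be made exactly zero. The second law permits this, because moving heat between baths of equal temperature produces no entropy.

## V. Conclusions

We have found the leading-order cost of reliable autonomous overdamped logic, with the controller included. It is given by Eq. (16), and one hidden unit attains it. At the parameters of Ref. [5], the least dissipation for erasure or XOR lies between $3.4$ and $11.7\,k_BT$. The division of heat between register and controller can be chosen freely at arbitrarily small extra cost.

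These results have limits. Our couplings are more elaborate than bilinear ones, and we have not shown that ten bilinearly coupled quartic units can reach the values in Table I. The constructions use large forces over short distances, and the proofs establish that suitable $\theta$, $\delta$, $K$ and $\ell$ exist without giving their values. As in Ref. [5], we count a single run of a prepared device; repeated operation requires that the free energy consumed be restored.

It follows that the large heat of the evolved gates, and their penalty for cooling the register, are not required by thermodynamics. They arise from the restricted architecture or from the search used to program it. A natural next problem is to determine how Eq. (16) changes when the available forces are bounded.

## Appendix: The objectives of Ref. [5] with many hidden units

Here we use exactly the conventions of Ref. [5]. Couplings are bilinear, and hidden units have potential $y^2+y^4$ plus a bias and start at zero.

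**Proposition.** *By adding hidden units to any such device, one can make both $\langle Q_{\rm v}\rangle$ and $\langle Q\rangle$ exceed any given number, with arbitrarily small change in the error.*

*Proof.* Add $n$ units with the additional energy

$$-\frac Kn\sum_{j<k}y_jy_k-b\sum_jy_j+\frac Jn\,x_1\sum_jy_j,\qquad K,b>0.$$

As $n\to\infty$, the force exerted by $x_1$ on each new unit vanishes. The drifts are one-sided Lipschitz, so the usual synchronous-coupling proof of the mean-field limit applies [22]. The new units become independent, with mean $m(t)\ge0$ and driving force $Km+b$. The unit $x_1$ acquires the energy $H(t)x_1$, where $H=Jm$.

Scale the driving force from zero to its actual value, and differentiate the trajectory with respect to the scale factor. This gives

$$m(t)=\int_0^tR(t,t')\,[Km(t')+b]\,dt',$$

where $R$ is an average of $\exp[-\int_{t'}^t(2+12y^2)]$. Since $R\le1$, the choice $b=e^{-Kt_f}$ keeps the driving force at most 1. Then $\langle y^2\rangle$ is bounded, and Jensen's inequality gives $R\ge R_0>0$ independently of $K$. Hence

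$$\int_0^t|H|\,dt'\le\frac{|H(t)|}{KR_0}. \tag{19}$$

Fix $H(t_f)$ by the choice of $J$, and let $K\to\infty$. The impulse $\int|H|$ vanishes. Because the Hessian of $V$ is bounded below, the trajectories of the original units converge to their unperturbed form. Yet $\langle Q_{\rm v}\rangle$ changes by $H(t_f)\langle x_1(t_f)\rangle$, which is arbitrary if $\langle x_1(t_f)\rangle\ne0$.

If that mean vanishes, first add one such group of units with a small fixed impulse. By Eq. (19) the impulse concentrates at $t_f$ as $K\to\infty$, and so shifts $x_1(t_f)$ by $-\int H$.

Finally, each uncoupled, unbiased unit started at zero absorbs the mean heat $\langle y^2+y^4\rangle_{t_f}>0$. Adding enough of them makes $\langle Q\rangle$ as large as desired. ∎
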